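\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\medskip\noindent\textbf{\textit{Step #1:}} \textit{#2}}

\begin{document}

\title[A short proof of pathwise well-posedness]{A short proof of the well-posedness of stochastic non-isotropic degenerate parabolic-hyperbolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gess and Souganidis that pathwise entropy solutions of non-isotropic degenerate parabolic-hyperbolic equations are unique and depend $1/2$-H\"older continuously on the driving path. Each solution is averaged once, in space and time, relative to a smooth reference path. The chain rule survives the averaging as a Cauchy--Schwarz inequality, and the theorem then follows from the Leibniz rule. There is no doubling of variables, no approximation of the equation in the velocity variable and no localization. The proof gives explicit constants, uniqueness without a $BV$ assumption, and existence from a single approximating sequence.
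\end{abstract}

\maketitle

\section{Introduction}

\noindent This note concerns the initial value problem
\begin{equation}\label{eq:main}
\begin{cases}
du+\displaystyle\sum_{i=1}^N\partial_{x_i}F^i(u)\circ dz^i=\dv(A(u)Du)\,dt\quad\text{in }\ \R^N\times(0,T),\\[1mm]
u=u_0\quad\text{on }\ \R^N\times\{0\},
\end{cases}
\end{equation}
where $u_0\in(L^1\cap L^\infty)(\R^N)$ and the signal $z\in C_0([0,T];\R^N)$ is merely continuous. The standing assumptions are
\begin{equation}\label{eq:ass}
A\in L^\infty_{loc}(\R;\R^{N\times N})\ \text{ is symmetric and nonnegative}\quad\text{and}\quad F\in C^2(\R;\R^N).
\end{equation}

Gess and Souganidis \cite{GS} defined pathwise entropy solutions of \eqref{eq:main}, building on the work of Lions, Perthame and Souganidis \cite{LPS} for $A\equiv0$ and of Chen and Perthame \cite{CP} for $z(t)=(t,\dots,t)$. Their main well-posedness theorem says that two solutions $u_1,u_2\in L^\infty([0,T];BV)$ with signals $z_1,z_2$ satisfy, for $s\le t$,
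\begin{equation}\label{eq:GS}
\|u_1(t)-u_2(t)\|_1\le\|u_1(s)-u_2(s)\|_1+C\|z_1-z_2\|_{C([s,t])}^{1/2}+C\|z_1-z_2\|_{C([s,t])},
\end{equation}
where $C$ depends on the $L^\infty\cap BV$ norms of the solutions on $[s,t]$. Their proof doubles the variables, mollifies in space and in the velocity variable $\xi$, and cuts off in both. This produces eight error terms, which are estimated in an appendix. Fehrman and Gess \cite{FG} and Lin, Popat and Wu \cite{LPW} have since extended the approach to other equations. We know of no other proof of \eqref{eq:GS} under \eqref{eq:ass}.

The proof given here rests on two observations, each of which concerns one solution at a time. The first is that a suitable space-time average of a solution driven by $z$ almost solves the kinetic equation driven by any nearby \emph{smooth} path. Two rough solutions thus become approximate solutions of the same classical equation, and no cancellation between their kernels is needed. The second is that the chain rule and the parabolic dissipation measure are needed only through a Cauchy--Schwarz inequality, which is preserved by averaging. This makes it unnecessary to mollify the equation in $\xi$, so no commutator with $A(\xi)$ appears. The price is a mollification in time, whose removal uses only the continuity of $t\mapsto u(t)$ in $L^1$.

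We have not found these two observations in the literature, but the other ingredients are borrowed. The transported test functions and the final optimization in the mollification parameter come from \cite{LPS}; the latter goes back to Kuznetsov \cite{K}. That the parabolic dissipation absorbs the second-order cross term is the key idea of \cite{CP}. For first-order equations, Perthame \cite{P} mollified in $(x,t)$ only and used the regularity in $\xi$ which the equation imposes on the defect measure. For related arguments see Alibaud, Andreianov and Ou\'edraogo \cite{AAO} for nonlocal diffusion and Karlsen, Risebro and Storr{\o}sten \cite{KRS} for isotropic diffusion. We write $(u_1-u_2)^+$ in terms of a product of indicator functions as in Debussche and Vovelle \cite{DV} and Debussche, Hofmanov\'a and Vovelle \cite{DHV}.

To cover the whole well-posedness statement for \eqref{eq:main}, we also deduce the existence theorem of \cite{GS}. The results of \cite{GS} on long-time behavior and regularity for Brownian signals are a separate matter and are not discussed. No result of \cite{GS}, \cite{LPS} or \cite{CP} is used in the proofs.

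\subsection*{Organization of the paper}
Section~\ref{sec:results} contains the definition and the statements. Stability is proved in Section~\ref{sec:stab} and existence in Section~\ref{sec:ex}. Two routine facts, on test functions and on translations, are verified in Appendix~\ref{app}.

\subsection*{Notation}
We set $f:=F'$, $\sigma:=A^{1/2}$ and $\beta(\xi):=\int_0^\xi\sigma$. Vectors are multiplied componentwise, so that $f(\xi)z=(f^i(\xi)z^i)_{i=1}^N$, while $a\cdot b$ is the scalar product and $A:D^2=\sum_{i,j}a_{ij}\partial^2_{ij}$. The $L^p$ norm is $\|\cdot\|_p$, the total variation of $w$ is $BV(w)$, and $\|w\|_{BV}=\|w\|_1+BV(w)$. Paths in $C_0([0,T];\R^N)$ are continuous and start at $0$. The $\xi$-marginal of a measure in the variables $(x,\xi,r)$ is its image under $(x,\xi,r)\mapsto\xi$. A measure with a Lebesgue density is identified with that density.

\section{The main results}\label{sec:results}

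\subsection*{Pathwise entropy solutions}
To a function $u=u(x,r)$ we associate
\[
h(x,\xi,r):=\one_{\{\xi<u(x,r)\}},\qquad\chi:=h-\one_{\{\xi<0\}},
\]
and the measure $\nu=\delta(\xi-u)$, defined by $\int\Phi\,d\nu=\int\Phi(x,u(x,r),r)\,dxdr$. Thus $\chi$ is the usual kinetic function. The test functions are
\begin{equation}\label{eq:test}
\vr(x,\xi,r)=\phi(x-f(\xi)z(r),\xi),
\end{equation}
where $\phi(x,\xi)=\vp(x)\psi(\xi)$ with $\vp\in C_c^\infty(\R^N)$ and $\psi\in C_c^\infty(\R)$.

\begin{defn}[\cite{GS}]\label{def}
A function $u\in C([0,T];L^1(\R^N))\cap L^\infty(\R^N\times[0,T])$ with $u(0)=u_0$ is a pathwise entropy solution to \eqref{eq:main} if the following hold.
\begin{enumerate}
\item[(i)] The vector field $g$ with components $g_j:=\sum_i\partial_{x_i}\beta_{ij}(u)$ belongs to $L^2(\R^N\times(0,T))$.
\item[(ii)] For all test functions $\vr$ and all $\theta\in C_c^\infty(0,T)$,
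\begin{equation}\label{eq:chain}
\int\theta\chi\,\sigma(\xi)D_x\vr\,dxd\xi dr=-\int\theta\vr\,g\,d\nu .
\end{equation}
\item[(iii)] There is a finite measure $q\ge|g|^2\nu$ on $\R^N\times\R\times(0,T)$ such that, for all such $\vr$ and $\theta$,
\begin{equation}\label{eq:kin}
\int\chi\,\big(\theta'\vr+\theta A(\xi):D_x^2\vr\big)\,dxd\xi dr=\int\theta\,\partial_\xi\vr\,dq .
\end{equation}
\end{enumerate}
\end{defn}

This is the definition of \cite{GS}, with both identities tested in time. In the notation used there, $n=|g|^2\nu$ is the parabolic dissipation measure and $m=q-n$ is the entropy defect measure. By density (see Appendix~\ref{app}), \eqref{eq:chain} and \eqref{eq:kin} remain true for every compactly supported $\phi$ in \eqref{eq:test} for which $\phi$, $\partial_\xi\phi$, $D_x\phi$ and $D^2_x\phi$ are continuous.

\subsection*{Stability and existence}
We begin with the main result.

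\begin{thm}\label{thm:stab}
Assume \eqref{eq:ass}. Let $u_1,u_2$ be pathwise entropy solutions with signals $z_1,z_2\in C_0([0,T];\R^N)$, and let $0\le s<t\le T$.
\begin{enumerate}
\item[(i)] If $z_1=z_2$, then $\|(u_1(t)-u_2(t))^+\|_1\le\|(u_1(s)-u_2(s))^+\|_1$. In particular, pathwise entropy solutions are unique, and their total variation is nonincreasing in time.
\item[(ii)] If $u_1(s),u_2(s)\in BV(\R^N)$, then, with $C_N$ depending only on $N$,
\begin{align*}
\|u_1(t)-u_2(t)\|_1\le\|u_1(s)-u_2(s)\|_1&+C_N\big(BE\,\|f'\|\,\|z_1-z_2\|_{C([s,t])}\big)^{1/2}\\
&+4B\,\|f\|\,\|z_1-z_2\|_{C([s,t])}.
\end{align*}
\end{enumerate}
Here $B:=BV(u_1(s))+BV(u_2(s))$, $E:=\|u_1(s)\|_2^2+\|u_2(s)\|_2^2$, and $\|f\|,\|f'\|$ are the maxima of $|f|,|f'|$ on $[-M,M]$, where $M:=\max_i\|u_i\|_{L^\infty(\R^N\times[s,t])}$.
\end{thm}

Since $E\le M(\|u_1(s)\|_1+\|u_2(s)\|_1)$, part (ii) contains \eqref{eq:GS} with the stated dependence of the constant. The hypothesis $F'(0)=0$ made in \cite{GS} is not needed.

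\begin{thm}\label{thm:ex}
Assume \eqref{eq:ass}. For every $u_0\in(L^1\cap L^\infty)(\R^N)$ and $z\in C_0([0,T];\R^N)$, problem \eqref{eq:main} has a pathwise entropy solution. For $t\in[0,T]$ it satisfies $\|u(t)\|_p\le\|u_0\|_p$ for all $p\in[1,\infty]$, $BV(u(t))\le BV(u_0)$, and
\begin{equation}\label{eq:energy}
\|u(t)\|_{p+2}^{p+2}+(p+2)(p+1)\int_{\{0<r<t\}}|\xi|^p\,dq=\|u_0\|_{p+2}^{p+2}\qquad\text{for all }p>-1 .
\end{equation}
In particular, the total mass of $q=m+n$ is at most $\frac12\|u_0\|_2^2$.
\end{thm}

\section{The stability estimate}\label{sec:stab}

\subsection*{The main idea}
As motivation, suppose that both solutions are driven by one smooth path $\zeta$, and let $L=\partial_t+f(\xi)\dot\zeta\cdot D-A(\xi):D^2$. Formally, each solution satisfies
\begin{equation}\label{eq:formal}
Lh=\partial_\xi q,\qquad\partial_\xi h=-\nu,\qquad|\sigma Dh|^2\le q\,\nu ,
\end{equation}
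the last because $\sigma Dh=g\nu$ and $q\ge|g|^2\nu$. Now $\int h_1(1-h_2)\,d\xi=(u_1-u_2)^+$, and \eqref{eq:formal} gives
\[
\int L\big(h_1(1-h_2)\big)\,d\xi=\int\big(2\,\sigma Dh_1\cdot\sigma Dh_2-q_1\nu_2-q_2\nu_1\big)\,d\xi\le0 .
\]
These products of measures have no meaning. However, the first two relations in \eqref{eq:formal} are linear and the third describes a convex cone, so all three survive averaging in space and time. For the averages the computation is legitimate. Lemma~\ref{lem:reg} below makes this precise, and shows that averaging at spatial scale $\ve$ allows us to replace $z$ by $\zeta$ at a cost of order $\|z-\zeta\|_\infty/\ve$.

\subsection*{The proof of Theorem~\ref{thm:stab}}
In the first two steps $u$ is a single pathwise entropy solution, with signal $z$, such that $|u|\le M$ on $\R^N\times[s,t]$.

\step{1}{The size of the measure.}

\begin{lem}\label{lem:mass}
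The $\xi$-marginal $\mu$ of the restriction of $q$ to $\{s<r<t\}$ vanishes outside $[-M,M]$, and
\begin{equation}\label{eq:mass}
(p+2)(p+1)\int|\xi|^p\,d\mu=\|u(s)\|_{p+2}^{p+2}-\|u(t)\|_{p+2}^{p+2}\qquad\text{for all }p>-1.
\end{equation}
In particular, $2\mu(\R)\le\|u(s)\|_2^2$.
\end{lem}

\begin{proof}
Use \eqref{eq:kin} with $\phi=\vp(x-y)\psi(\xi)$, where $\int\vp=1$, and integrate over $y\in\R^N$. Since $\chi$ is integrable and $q$ is finite, Fubini's theorem gives $\int\chi\theta'\psi\,dxd\xi dr=\int\theta\psi'\,dq$. Letting $\theta$ increase to $\one_{(s,t)}$ we find
\[
\mu'=\int\big(\chi(x,\cdot,t)-\chi(x,\cdot,s)\big)\,dx\quad\text{in }\mathcal D'(\R).
\]
The right side is integrable and vanishes outside $[-M,M]$. Hence $\mu$ is an absolutely continuous function which, having finite mass, also vanishes outside $[-M,M]$. Multiplying by $(p+2)|\xi|^p\xi$ and integrating by parts gives \eqref{eq:mass}.
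\end{proof}

\step{2}{Averaging one solution.}
Let $\rho_\ve$ and $\theta_\kappa$ be standard nonnegative mollifiers, compactly supported in $\{|x|<\ve\}$ and $(-\kappa,\kappa)$ respectively, with $2\kappa<t-s$. Suppose that $\zeta\in C^1([s,t];\R^N)$ and $\gamma>0$ satisfy
\begin{equation}\label{eq:close}
|z(r)-\zeta(\tau)|\le\gamma\quad\text{for all }r,\tau\in[s,t]\text{ with }|r-\tau|\le\kappa .
\end{equation}
For $y\in\R^N$ and $\tau\in I:=[s+\kappa,t-\kappa]$ define
\begin{gather*}
k=k_{y,\tau}(x,\xi,r):=\theta_\kappa(r-\tau)\,\rho_\ve\big(x-y-f(\xi)(z(r)-\zeta(\tau))\big),\\
H(y,\xi,\tau):=\int k\,h\,dxdr=\one_{\{\xi<0\}}+\int k\,\chi\,dxdr ,
\end{gather*}
and set
\[
L:=\partial_\tau+f(\xi)\dot\zeta(\tau)\cdot D_y-A(\xi):D_y^2,\qquad\lambda:=\|D\rho_1\|_1\,\|f'\|\,\frac\gamma\ve .
\]
Then $0\le H\le1$, and $H$ is smooth in $y$ and $C^1$ in $\tau$. The functions $H-\one_{\{\xi<0\}}$, $\partial_\tau H$, $D_yH$ and $D^2_yH$ vanish for $|\xi|>M$, and they are bounded and integrable on $\R^N\times\R\times I$. Moreover, \eqref{eq:close} gives
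\begin{equation}\label{eq:dk}
\int|\partial_\xi k|\,dx=\int|\partial_\xi k|\,dy\le\lambda\,\theta_\kappa(r-\tau)\qquad\text{for }|\xi|\le M .
\end{equation}
All errors will be bounded by $e(y,\tau):=\int(\lambda k+|\partial_\xi k|)\,dq$. By \eqref{eq:dk} and Lemma~\ref{lem:mass},
\begin{equation}\label{eq:e}
\int_I\int e\,dyd\tau\le2\lambda\,\mu(\R)\le\lambda\|u(s)\|_2^2 .
\end{equation}

The next lemma is the rigorous form of \eqref{eq:formal}.

\begin{lem}\label{lem:reg}
Fix $(y,\tau)\in\R^N\times I$, and regard $H$, $D_yH$ and $LH$ as functions of $\xi$. There are an absolutely continuous function $Q\ge0$ vanishing outside $[-M,M]$ and functions $R,v\in L^1(\R)$, $v\ge0$, such that
\begin{enumerate}
\item[(a)] $LH=Q'-R$ a.e., and $\int(\lambda Q+|R|)\,d\xi\le e(y,\tau)$;
\item[(b)] $-\int\psi'H\,d\xi\le\int\psi\,(\lambda-v)\,d\xi$ for all absolutely continuous $\psi\ge0$ vanishing outside $[-M,M]$;
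\item[(c)] $|\sigma D_yH|^2\le Q\,v$ a.e.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Q$, $R$ and $V$ be the $\xi$-marginals of the finite measures $k\,q$, $(\partial_\xi k)\,q$ and $k\,\nu$, and let $v$ be the density of the absolutely continuous part of $V$. The bound in (a) is immediate, and $Q$ vanishes outside $[-M,M]$ by Lemma~\ref{lem:mass}. For $\psi\in C_c^\infty(\R)$ we may take $\theta\vr=k\psi$ in \eqref{eq:chain} and \eqref{eq:kin}, by choosing $\theta=\theta_\kappa(\cdot-\tau)$ and $\phi(x,\xi)=\rho_\ve(x-y+f(\xi)\zeta(\tau))\psi(\xi)$.

(a) With this choice, $(\partial_\tau+f(\xi)\dot\zeta\cdot D_y)(k\psi)=-\theta'\vr$ and $D_y^2(k\psi)=\theta D_x^2\vr$. Hence \eqref{eq:kin} reads
\[
\int\psi\,LH\,d\xi=-\int\partial_\xi(k\psi)\,dq=-\int\psi'\,dQ-\int\psi\,dR ,
\]
that is, $Q'=LH+R$ in $\mathcal D'(\R)$. In particular $Q'$ is a finite measure, so $Q$ has a Lebesgue density. Since $k$ is nonnegative and $C^1$ in $\xi$, we have $\partial_\xi k=0$ wherever $k=0$. Therefore $R$ is absolutely continuous with respect to $Q$, and so $R\in L^1(\R)$. It follows that $Q'\in L^1(\R)$, so $Q$ is an absolutely continuous function.

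(b) For such $\psi$ we have $(k\psi)(x,u(x,r),r)=\int h\,\partial_\xi(k\psi)\,d\xi$. Integrating in $(x,r)$ and using \eqref{eq:dk},
\[
\int\psi v\,d\xi\le\int\psi\,dV=\int h\,(k\psi'+\psi\,\partial_\xi k)\,dxd\xi dr\le\int\psi'H\,d\xi+\lambda\int\psi\,d\xi .
\]

(c) Let $0\le\psi\in C_c^\infty(\R)$. Since $D_yk=-D_xk$, the chain rule \eqref{eq:chain}, the Cauchy--Schwarz inequality and $|g|^2\nu\le q$ give
\[
\Big|\int\psi\,\sigma D_yH\,d\xi\Big|^2=\Big|\int k\psi\,g\,d\nu\Big|^2\le\int k\psi|g|^2\,d\nu\int k\psi\,d\nu\le\int\psi\,Q\,d\xi\int\psi\,dV .
\]
Let $\psi$ run through standard mollifiers centered at a point $\xi$. By Lebesgue's differentiation theorem for measures, for a.e.\ $\xi$ the limit is (c).
\end{proof}

\step{3}{The product of two averages.}
Fix $\ve>0$ and $\gamma>\|z_1-z_2\|_{C([s,t])}$. Choose $\zeta\in C^1$ so close to $z_1$ that $\|z_i-\zeta\|_{C([s,t])}<\gamma$ for $i=1,2$. For all small $\kappa$, both signals satisfy \eqref{eq:close}. Step~2 therefore applies to $u_1$ and $u_2$ with the same $L$ and $\lambda$. For $P:=H_1(1-H_2)$, the Leibniz rule gives
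\[
LP=(1-H_2)\,LH_1-H_1\,LH_2+2\,\sigma D_yH_1\cdot\sigma D_yH_2 .
\]
Fix $(y,\tau)$ and integrate in $\xi$. We first use (a), (c), $0\le H_i\le1$ and $\int Q_1'\,d\xi=0$, and then (b), for $H_2$ with $\psi=Q_1$ and for $H_1$ with $\psi=Q_2$. This yields
\begin{align*}
\int LP\,d\xi&\le\int\Big(-Q_1'H_2-Q_2'H_1+2\sqrt{Q_1v_1Q_2v_2}+|R_1|+|R_2|\Big)\,d\xi\\
&\le-\int\big(\sqrt{Q_1v_2}-\sqrt{Q_2v_1}\big)^2\,d\xi+\sum_{i=1}^2\int(\lambda Q_i+|R_i|)\,d\xi\ \le\ e_1(y,\tau)+e_2(y,\tau).
\end{align*}
Now integrate the two ends of this chain over $\R^N\times I$. The functions $P$, $\partial_\tau P$, $D_yP$ and $D_y^2P$ are integrable and vanish for $|\xi|>M$, so the terms of $LP$ containing $y$-derivatives integrate to zero. By \eqref{eq:e},
\begin{equation}\label{eq:P}
\int P(y,\xi,t-\kappa)\,dyd\xi\le\int P(y,\xi,s+\kappa)\,dyd\xi+\lambda E .
\end{equation}

\step{4}{Conclusion.}
For $w\in L^1(\R^N)$ and $\ell>0$ let
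\[
\omega(w,\ell):=\int_\R\ \sup_{|a|\le\ell}\ \int_{\R^N}\big|\one_{\{\xi<w(x+a)\}}-\one_{\{\xi<w(x)\}}\big|\,dx\,d\xi .
\]
Dominated convergence and the coarea formula (see Appendix~\ref{app}) give
\begin{equation}\label{eq:omega}
\lim_{\ell\to0}\omega(w,\ell)=0\qquad\text{and}\qquad\omega(w,\ell)\le\ell\,BV(w).
\end{equation}
Let $(r_0,\tau)$ be $(s,s+\kappa)$ or $(t,t-\kappa)$. By definition, $H_i(\cdot,\xi,\tau)$ is an average of translates of the functions $h_i(\cdot,\xi,r)$ with $|r-r_0|\le2\kappa$. For $|\xi|\le M$ the translations have length at most $\ve+\gamma\|f\|$, and for $|\xi|>M$ they have no effect. Replacing first $r$ by $r_0$ in $h_i$ and then removing the translation, we obtain
\[
\|H_i(\cdot,\cdot,\tau)-h_i(\cdot,\cdot,r_0)\|_1\le\sup_{|r-r_0|\le2\kappa}\|u_i(r)-u_i(r_0)\|_1+\omega\big(u_i(r_0),\ve+\gamma\|f\|\big).
\]
Also $|P-h_1(1-h_2)|\le|H_1-h_1|+|H_2-h_2|$ and $\int h_1(1-h_2)\,d\xi=(u_1-u_2)^+$. Hence, letting $\kappa\to0$ in \eqref{eq:P},
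\begin{equation}\label{eq:basic}
\begin{split}
\|(u_1(t)-u_2(t))^+\|_1\le\|(u_1(s)-u_2(s))^+\|_1&+\|D\rho_1\|_1\|f'\|E\,\frac\gamma\ve\\
&+\sum_{i=1}^2\sum_{r\in\{s,t\}}\omega\big(u_i(r),\ve+\gamma\|f\|\big)
\end{split}
\end{equation}
for all $\ve>0$ and $\gamma>\|z_1-z_2\|_{C([s,t])}$.

If $z_1=z_2$, we take $\gamma=\ve^2$ and let $\ve\to0$, which proves the inequality in (i). Spatial translates of a solution $u$ are solutions, so $\|u(\cdot+a,t)-u(\cdot,t)\|_1\le\|u(\cdot+a,s)-u(\cdot,s)\|_1$. Dividing by $|a|$ and letting $|a|\to0$ shows that the variation of $u$ in each direction is nonincreasing. Averaging over the directions gives $BV(u(t))\le BV(u(s))$.

In case (ii), this monotonicity and \eqref{eq:omega} bound the double sum in \eqref{eq:basic} by $2B(\ve+\gamma\|f\|)$. We take the infimum over $\ve$, let $\gamma\downarrow\|z_1-z_2\|_{C([s,t])}$, and add the same inequality with $u_1$ and $u_2$ exchanged. This proves (ii) with $C_N=4(2\|D\rho_1\|_1)^{1/2}$. \qed

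\section{The existence of solutions}\label{sec:ex}

Since Theorem~\ref{thm:stab}(i) supplies compactness in space, all the data can be regularized at once.

\subsection*{The proof of Theorem~\ref{thm:ex}}
Choose smooth $F_l\to F$ in $C^2_{loc}$ and smooth $z_l\to z$ in $C_0([0,T];\R^N)$. Choose $u_{0,l}\in C_c^\infty(\R^N)$ with $u_{0,l}\to u_0$ in $L^1$ and $|u_{0,l}|\le\|u_0\|_\infty$. Let $\sigma_l$ be the mollification of $\sigma+l^{-1}\mathrm{Id}$ at scale $1/l$, and set $A_l:=\sigma_l^2$ and $f_l:=F_l'$. The $\sigma_l$ are locally bounded, uniformly in $l$, and converge to $\sigma$ a.e.

\step{1}{The smooth problem.}
With these data, \eqref{eq:main} is a nondegenerate parabolic equation with smooth coefficients. By the classical theory \cite[Chapter V, \S8]{LSU} it has a smooth solution $u_l$ with $|u_l|\le\|u_0\|_\infty$ and with $\partial_tu_l$, $Du_l$, $D^2u_l$ bounded and H\"older continuous. Comparison with $Ce^{Ct\pm x_i}$ and local Schauder estimates show that, for each $l$, the solution and these derivatives decay exponentially as $|x|\to\infty$.

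Let $\vr=\vp\big(x-f_l(\xi)(z_l(r)-c)\big)\psi(\xi)$, where $c\in\R^N$, $\psi$ is smooth, and $\vp$ is smooth and bounded together with its derivatives. For continuous $b$, the integral over $\R^N$ of $D_x\big[\int_0^{u_l}b\,\vr\,d\xi\big]$ vanishes, that is,
\begin{equation}\label{eq:smoothchain}
\int\chi_l\,b(\xi)D_x\vr\,dxd\xi=-\int b(u_l)\,\vr(x,u_l,r)\,Du_l\,dx .
\end{equation}
Multiply the equation by $\vr(x,u_l,r)$, integrate the diffusion term by parts, and apply \eqref{eq:smoothchain} to $\vr$ and to $\partial_{x_j}\vr$. The flux term cancels against $\int\chi_l\partial_r\vr$. With $g_l=\sigma_l(u_l)Du_l$ we obtain
\begin{equation}\label{eq:smoothkin}
\frac d{dr}\int\chi_l\vr\,dxd\xi=\int\chi_l\,A_l:D_x^2\vr\,dxd\xi-\int|g_l|^2(\partial_\xi\vr)(x,u_l,r)\,dx .
\end{equation}
The case $c=0$ shows that $u_l$ is a pathwise entropy solution of the regularized problem, with $q_l=|g_l|^2\nu_l$. Lemma~\ref{lem:mass} and Theorem~\ref{thm:stab}(i) now give
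\begin{equation}\label{eq:unif}
\begin{gathered}
\|g_l\|_2^2\le\tfrac12\|u_{0,l}\|_2^2,\qquad\|u_l(t)\|_1\le\|u_{0,l}\|_1,\\
\|u_l(\cdot+a,t)-u_l(\cdot,t)\|_1\le\|u_{0,l}(\cdot+a)-u_{0,l}\|_1 .
\end{gathered}
\end{equation}

\step{2}{Compactness.}
Suppose that $|\psi|\le1$ and $\vp(x)\psi'(\xi)\ge0$ for all $x,\xi$. Integrating \eqref{eq:smoothkin} over $[s,t]$ with $c=z_l(s)$ and using \eqref{eq:unif}, we find, with $C$ independent of $l,\vp,\psi$,
\begin{equation}\label{eq:time}
\int\big(\chi_l(t)-\chi_l(s)\big)\vp(x)\psi(\xi)\,dxd\xi\le C(t-s)\|D^2\vp\|_\infty+C\|z_l-z_l(s)\|_{C([s,t])}\|D\vp\|_\infty .
\end{equation}
Take $s=0$, let $\psi$ tend to $\sgn$ through nondecreasing functions, and let $\vp$ rise from $0$ on $\{|x|\le K\}$ to $1$ on $\{|x|\ge2K\}$, where $K\ge1$. Then
\[
\int_{|x|\ge2K}|u_l(t)|\,dx\le\int_{|x|\ge K}|u_{0,l}|\,dx+\frac CK .
\]
By this bound, \eqref{eq:unif} and the Kolmogorov--Riesz theorem, all the $u_l(t)$ lie in one compact subset of $L^1(\R^N)$. Next, \eqref{eq:time} with $\psi\equiv\pm1$ shows that the functions $t\mapsto\int u_l(t)\vp\,dx$ are equicontinuous for each $\vp\in C_c^\infty(\R^N)$. On a compact subset of $L^1$, convergence in distributions implies convergence in norm, so the $u_l$ are equicontinuous in $L^1$. By the Arzel\`a--Ascoli theorem, a subsequence converges to some $u$ in $C([0,T];L^1(\R^N))$.

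\step{3}{The limit.}
Along a further subsequence, $u_l\to u$ a.e.\ and $q_l$ converges weak-$\star$ to a finite measure $q$ on $\R^N\times\R\times(0,T)$. The functions $\chi_l$, $\chi_l\sigma_l$ and $\chi_lA_l$ converge in $L^1$ to $\chi$, $\chi\sigma$ and $\chi A$. In particular $\int\chi_l\sigma_l\,d\xi\to\beta(u)$ in $L^1$, so \eqref{eq:unif} implies that $g\in L^2$ and $g_l\rightharpoonup g$ in $L^2$.

For fixed $\phi$, the test functions \eqref{eq:test} built from $f_l,z_l$ are supported in a common compact set. They converge uniformly, together with their derivatives $\partial_\xi$, $D_x$ and $D_x^2$, and their values at $\xi=u_l(x,r)$ converge in $L^2$. Hence \eqref{eq:chain} and \eqref{eq:kin} pass to the limit. For continuous compactly supported $\Phi$ we have $\Phi(x,u_l,r)g_l\rightharpoonup\Phi(x,u,r)g$ in $L^2$, whence
\[
\int\Phi^2|g|^2\,d\nu\le\liminf_{l\to\infty}\int\Phi^2\,dq_l=\int\Phi^2\,dq .
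\]
Thus $q\ge|g|^2\nu$, and $u$ is a pathwise entropy solution.

The $L^\infty$ bound is inherited from the $u_l$, and the $L^1$ and $BV$ bounds follow from Theorem~\ref{thm:stab}(i). Finally, \eqref{eq:energy} is \eqref{eq:mass} with $s=0$, and it contains the remaining $L^p$ bounds. \qed

\appendix

\section{Two routine facts}\label{app}

\subsection*{The class of test functions}
Let $\phi$ be compactly supported, with $\phi$, $\partial_\xi\phi$, $D_x\phi$ and $D_x^2\phi$ continuous, and let $\vp(x)\psi(\xi)$ be a product mollifier. Write \eqref{eq:chain} and \eqref{eq:kin} for $\vp(x-y)\psi(\xi-\eta)$, multiply by $\phi(y,\eta)$ and integrate in $(y,\eta)$. This gives both identities for $\phi*(\vp\psi)$. As the mollifier concentrates, these functions and the listed derivatives converge uniformly, with supports in a fixed compact set. Since $f\in C^1$ and $z$ is bounded, the same holds for the corresponding functions \eqref{eq:test}, and both identities follow for $\phi$.

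\subsection*{The proof of \eqref{eq:omega}}
For fixed $\xi$, the inner integral in the definition of $\omega$ equals $\|\chi_\xi(\cdot+a)-\chi_\xi\|_1$, where $\chi_\xi:=\one_{\{\xi<w\}}-\one_{\{\xi<0\}}$ is integrable for $\xi\ne0$. It is continuous in $a$, so the supremum is measurable in $\xi$ and tends to $0$ with $\ell$. It is also at most $2\|\chi_\xi\|_1$, whose integral in $\xi$ is $2\|w\|_1$. Dominated convergence gives the first claim. The second follows from $\|\chi_\xi(\cdot+a)-\chi_\xi\|_1\le|a|\,BV(\chi_\xi)$ and the coarea formula $\int BV(\chi_\xi)\,d\xi=BV(w)$; see \cite[Theorem 3.40]{AFP}.

\end{document}
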